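\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}\newcommand{\TT}{\mathbb T}
\newcommand{\bT}{\mathbf T}\newcommand{\bS}{\mathbf S}\newcommand{\bK}{\mathbf K}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\cA}{\mathcal A}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}
\newcommand{\rb}{\overline\rho}\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\loc}{loc}
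\DeclareMathOperator{\Cor}{Cor}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Visibility of Shafarevich--Tate groups in modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.}
Let $A$ be an abelian subvariety of $J_0(N)$. Jetchev and Stein conjectured that every class in $\Sha(A)$ is killed by a homomorphism $A\to J_0(L)$ of degree prime to the order of the class. We prove this for the non-Eisenstein part of $\Sha(A)$ at primes $p\geq5$ with $p^2\nmid N$, whenever the newforms occurring in $A$ satisfy Kolyvagin's non-vanishing conjecture. For elliptic curves, $p=3$ is allowed. The result is unconditional in analytic rank at most one. In arbitrary rank it is unconditional, for instance, for semistable elliptic curves at good primes $p\geq 11$. Visibility in a quotient of $J_0(L)$ was obtained by Tamiozzo \cite{Ta} for classes of order $p$ on certain elliptic curves.

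\medskip
\noindent{\sc Résumé.}
Soit $A$ une sous-variété abélienne de $J_0(N)$. Jetchev et Stein ont conjecturé que toute classe de $\Sha(A)$ est annulée par un homomorphisme $A\to J_0(L)$ de degré premier à l'ordre de la classe. Nous le démontrons pour la partie non Eisenstein de $\Sha(A)$ en $p\geq5$, lorsque $p^2\nmid N$ et que la conjecture de non-annulation de Kolyvagin est satisfaite. C'est notamment le cas en rang analytique au plus un.

\tableofcontents

\section{Introduction.}

Let $A$ be an abelian variety over $\Q$. Following Mazur \cite{CM}, a class $c\in\Sha(A)$ is \emph{visible} in an abelian variety $C\supset A$ if it dies in $H^1(\Q,C)$. The corresponding torsor is then the fibre of $C\to C/A$ over a rational point. When $A\subset J_0(N)$, many classes are not visible in $J_0(N)$, and it is natural to raise the level. Jetchev and Stein (\cite{JS}, Conjecture 7.1.1) predict that there is always a multiple $L$ of $N$, and a homomorphism
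\[\iota:A\lra J_0(L),\]
with finite kernel of order prime to the order of $c$, such that $\iota_*c=0$. A weaker prediction is that $c$ is \emph{modular}, meaning that it is visible in a quotient of some $J_0(L)$.

For elliptic curves, modularity was first known for classes of order $2$ or $3$ (see \cite{JS} and \cite{Ma1}). Tamiozzo \cite{Ta} then proved it for classes of prime order $p>3$. He assumes good reduction at $p$, surjectivity of the mod $p$ representation, and conditions on its ramification. His proof uses the Shimura curve classes of Bertolini and Darmon.

We give a different construction. It handles classes of any $p$-power order, on abelian varieties of any dimension, and it kills them in $J_0(L)$ itself. It needs no ramification hypothesis, and it allows bad reduction at $p$. Its one non-vanishing input is Kolyvagin's conjecture on derived Heegner points, which is known in analytic rank at most one and in many cases of higher rank.

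We do not prove the whole conjecture. We say nothing at $p=2$, at Eisenstein ideals, or about the variant for $J_1(N)$ also proposed in \cite{JS}. At primes with $p^2\mid N$, we only obtain modularity.

\subsection{Sketch of the construction.}
Let $f$ be a newform occurring in $A$, and let $c_M(n)$ be one of Kolyvagin's classes for $f$. We apply the derivative operator not to a Heegner point, but to the generic point of a modular curve. This produces an étale cohomology class $\theta$ on the curve
\[X=X_0(N_f)\times_{X(1)}X_{\mathrm{ns}}(n),\]
with non-split Cartan level structure at $n$. Up to a fixed factor, $c_M(n)$ is the value of $\theta$ on a Heegner divisor of $X$. It therefore comes from a point of the Jacobian of $X$, and becomes visible once this Jacobian is glued to $A_f$ along a finite subgroup.

Three more steps lead to the theorem.
\begin{enumerate}
\item Up to a power of $p$ independent of $M$, the classes $c_M(n)$ span all classes that are locally trivial away from Kolyvagin primes.
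\item A class of $\Sha(A)$ can be divided by an arbitrary power of $p$, at the price of local non-triviality at Kolyvagin primes. This absorbs all the bounded errors.
\item By multiplicity one, the glued variety maps to some $J_0(L)$, injectively on the relevant torsion.
\end{enumerate}
Step (1) extends arguments of Kolyvagin \cite{Ko} and McCallum \cite{Mc}; see \cite{Zh}, \S8 for a related statement modulo $p$. Step (2) is a variant of Cassels' divisibility problem, studied in \cite{CS}. Heegner points on Cartan curves appear in \cite{KP}.

\section{Notation.}

\subsection{Modular abelian varieties.}
We write $G_F$ for the absolute Galois group of a field $F$, and we fix a complex conjugation $\tau\in G_\Q$. Superscripts $\pm$ denote eigenspaces for $\tau$. Kummer maps are denoted by $\delta$. Abelian varieties and their homomorphisms are defined over $\Q$.

Newforms have weight $2$ and trivial character, and are taken up to Galois conjugacy. A newform $f$ has level $N_f$, and $\cO_f$ is the ring of integers of its coefficient field. We choose $A_f$ in its isogeny class so that $\cO_f$ acts on it. We say that $f$ \emph{occurs} in $B$ if $A_f$ is isogenous to a factor of $B$.

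Fix an abelian subvariety $A\subset J_0(N)$. For a prime $p$, let $\TT$ be the $\Z_p$-algebra generated by the Hecke operators $T_q$, $q\nmid Np$, acting on $T_pJ_0(N)$. A maximal ideal $\m\subset\TT$, with residue field $k$, has a semisimple representation
\[\rb=\rb_\m:G_\Q\lra\GL_2(k).\]
It is odd, and its determinant is the cyclotomic character.

Let $B$ be isogenous to a product of varieties $A_g$. For almost all $q$, the operator $T_q$ acts on $T_pB$ as $\Frob_q+q\Frob_q^{-1}$. These operators split $T_pB$ into summands indexed by residual representations. We write $T_\m B$ for the summand belonging to $\rb$. Its projector $e_\m$ lies in $\End(B)\otimes\Z_p$, and commutes with all homomorphisms between such varieties. A subscript $\m$ denotes the image of $e_\m$ on a $p$-primary part.

A \emph{pair above $\m$} is a newform $f$ occurring in $A$, together with a prime $\lambda\mid p$ of $\cO_f$ such that $T_\lambda A_f\subset T_\m A_f$.

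\begin{defi}
The ideal $\m$ is \emph{good} if $p$ is odd, $\rb$ is irreducible, and the image of $\rb$ contains a scalar other than $1$.
\end{defi}

By Lemma \ref{scalar}, the last condition follows from the first two if $p\geq5$, or if $k=\F_3$.

\subsection{Visible classes.}
Given $p$, let $\cA$ be the class of abelian varieties isogenous to a product of $A_g$'s with $\ord_pN_g\leq\ord_pN$. It is closed under products and quotients. Every product of $A_g$'s is isogenous to a factor of some $J_0(L)$. Hence every member of $\cA$ is a quotient of some $J_0(L)$.

For $B\in\cA$, let $\Vis(B)\subset H^1(\Q,B)$ be the set of classes killed by some embedding $B\hookrightarrow C$ with $C\in\cA$.

\subsection{Kolyvagin's classes.}\label{koly}
Let $(f,\lambda)$ be a pair above a good ideal. Let $\cO$ be the completion of $\cO_f$ at $\lambda$, with uniformiser $\varpi$. Put
\[R_M=\cO/\varpi^M,\qquad V_M=T_\lambda A_f/\varpi^M\simeq A_f[\lambda^M].\]
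For $x$ in an $R_M$-module, $|x|$ is the least $j\geq0$ with $\varpi^jx=0$. Fix $\pi:X_0(N_f)\to A_f$ with $\pi(\infty)=0$, generating $\Hom(J_0(N_f),A_f)$ at $\lambda$.

A \emph{Heegner field} is an imaginary quadratic field $K$, with $\cO_K^\times=\{\pm1\}$, in which $p$ is unramified and all primes dividing $N_f$ split. Fix one, and an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\simeq\Z/N_f$. For $n$ prime to $N_f$, let $K[n]$ be the ring class field of conductor $n$. Let $y_n\in A_f(K[n])$ be the image under $\pi$ of the Heegner point attached to $\Z+n\cO_K$ and $\mathfrak N$.

Let $\cP_M$ be the set of primes $\ell\nmid pN_f$, inert in $K$, such that
\[\ell+1\equiv a_\ell(f)\equiv0\pmod{\varpi^M}.\]
Let $\cN_M$ be the set of squarefree products of such primes. For $n\in\cN_M$, the group $\Gal(K[n]/K[1])$ is a product of cyclic groups $\langle\sigma_\ell\rangle$ of order $\ell+1$. Put
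\[D_n=\prod_{\ell\mid n}\sum_{i=1}^{\ell}i\sigma_\ell^i,\qquad P_n=\sum_s sD_ny_n,\]
where $s$ runs over lifts of the elements of $\Gal(K[1]/K)$. By Lemma \ref{inv}, $V_M$ has no invariants over $K[n]$. So there is a unique class
\[c_M(n)\in H^1(K,V_M)\]
whose restriction to $K[n]$ is $\delta(P_n)$.

The Weil pairing, suitably scaled, makes $V_M$ self-dual over $R_M$. At every place, the Kummer condition is its own annihilator for the local Tate pairing. For $\ell\in\cP_M$, the group $G_{K_\ell}$ acts trivially on $V_M$, and
\[H^1(K_\ell,V_M)=H_{\mathrm f}\oplus H_{\mathrm{tr}}.\]
Here $H_{\mathrm f}$ is the Kummer (unramified) subgroup, and $H_{\mathrm{tr}}$ consists of the classes split by $K[\ell]$. Both are isotropic. Each of $H_{\mathrm f}^\pm$ and $H_{\mathrm{tr}}^\pm$ is free of rank one over $R_M$, and the pairings $H_{\mathrm f}^\pm\times H_{\mathrm{tr}}^\pm\to R_M$ are perfect. Opposite signs are orthogonal.

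Let $S(n)\subset H^1(K,V_M)$ be the Selmer group defined by $H_{\mathrm{tr}}$ at the primes dividing $n$, and by the Kummer condition elsewhere. We use three standard facts.
\begin{enumerate}
\item[(K1)] $c_M(n)$ is an eigenvector for $\tau$. Its sign changes whenever a prime factor is added to $n$.
\item[(K2)] $c_M(n)\in S(n)$.
\item[(K3)] If $\ell\mid n$, then $|\loc_\ell c_M(n)|=|\loc_\ell c_M(n/\ell)|$.
\end{enumerate}
For elliptic curves, see \cite{Gr}, Propositions 5.4 and 6.2, \cite{Mc}, Proposition 4.4, and \cite{Ho}, Lemma 1.7.3. For general $f$, see \cite{KL} and \cite{Zh}, \S3. Some of these sources assume a large Galois image. In the proofs of (K1)--(K3), this serves only to ensure that $A_f(K[n])[\lambda]=0$.

\begin{defi}
The pair $(f,\lambda)$ \emph{satisfies Kolyvagin's conjecture} if, for some Heegner field, $c_M(n)\neq0$ for some $M$ and some $n\in\cN_M$.
\end{defi}

\section{Statement of the theorem.}

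\begin{thm}\label{main}
Let $A$ be an abelian subvariety of $J_0(N)$, and let $\Delta\subset\Sha(A)$ be a finite subgroup. Assume that every ideal $\m$ with $\Delta_\m\neq0$ is good, and that all pairs above it satisfy Kolyvagin's conjecture. Then the following hold.

1) There is an embedding of $A$ into a quotient of some $J_0(L)$ which kills $\Delta$.

2) Assume also that $p^2\nmid N$ for every prime $p$ dividing $\#\Delta$. Then there are a multiple $L$ of $N$, and a homomorphism $\iota:A\to J_0(L)$ with finite kernel of order prime to $\#\Delta$, such that $\iota_*\Delta=0$.
\end{thm}

A pair $(f,\lambda)$ above a good ideal satisfies Kolyvagin's conjecture in each of the following cases.
\begin{enumerate}
\item[(a)] $\ord_{s=1}L(f,s)\leq1$. By \cite{FH}, there is a Heegner field with $\ord_{s=1}L(f/K,s)=1$. By \cite{GZ}, $P_1$ has infinite order. So $c_M(1)\neq0$ for large $M$.
\item[(b)] $A_f$ is an elliptic curve, with good ordinary reduction at $p\geq5$ (\cite{BCGS}, Theorem A).
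\item[(c)] $f$ has no complex multiplication, $p\geq5$, $p\nmid N_f$, and one of the following holds (\cite{Sw}, Theorem A): $a_p(f)$ is a $\lambda$-adic unit; or some prime divides $N_f$ exactly once, and the image of $G_\Q$ in $\GL(T_\lambda A_f)$ contains a conjugate of $\SL_2(\Z_p)$.
\end{enumerate}

Here are the unconditional consequences for elliptic curves.

\begin{cor}
Let $E\subset J_0(N)$ be an elliptic curve of conductor $N$, and let $c\in\Sha(E)$. The conjecture of Jetchev and Stein holds for $c$, provided every prime $p$ dividing the order of $c$ satisfies one of the following conditions.
\begin{enumerate}
\item $E$ has analytic rank at most one, $p$ is odd, $E[p]$ is irreducible, and $p^2\nmid N$.
\item $p\geq5$ is a prime of good ordinary reduction, and $E[p]$ is irreducible.
\item $E$ is semistable, $p\geq11$, and $p\nmid N$.
\end{enumerate}
If the condition $p^2\nmid N$ is dropped from (1), then $c$ is still modular.
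\end{cor}

\begin{proof}
Apply the theorem, with (a), (b) and (c) respectively. In case (3), the mod $p$ representation is surjective (\cite{Ma2}, Theorem 4). Hence the $p$-adic image contains $\SL_2(\Z_p)$ (\cite{Se}, IV.3.4).
\end{proof}

\section{Auxiliary results.}

\subsection{Galois images and the choice of primes.}

\begin{lem}\label{scalar}
Assume that $p$ is odd and that $\rb$ is irreducible. If $p\geq5$, or if $k=\F_3$, then $\m$ is good.
\end{lem}

\begin{proof}
Since $\rb$ is odd, it is absolutely irreducible. Suppose that its image $G$ contains no scalar other than $1$. Then $G_0=G\cap\SL_2(k)$ has no element of order $2$, so its order is odd. By Dickson's classification, it fixes a line over $\overline k$. It is non-trivial because $G$ is not abelian, so it fixes at most two lines. As $G$ is irreducible and permutes these lines, there are exactly two, and $G$ is generated by the elements which exchange them.

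Such an element $g$ satisfies $g^2=-\det g$, so $\det g=-1$. Thus $\F_p^\times=\det G=\{\pm1\}$, and $p=3$. Finally, $G_0$ is diagonalisable, so its order is prime to $6$. This is impossible in $\SL_2(\F_3)$.
\end{proof}

For the rest of this section, $\m$ is a good ideal with $T_\m A\neq0$. We choose a Heegner field for each pair above $\m$, and let $\bK$ be the compositum of these fields. Let $\Omega$ be the compositum of $\bK$ with the field cut out by $T_\m A$. It contains $\mu_{p^\infty}$.

Write $\hat A$ for the dual of $A$, and let $W$ be any of the modules $A[p^j]_\m$, $\hat A[p^j]_\m$ or $V_j$. Then $G_\Omega$ acts trivially on $W$. All composition factors of $W$ over $\F_p[G_\Q]$ are isomorphic to $\rb$.

\begin{lem}\label{inv}
We have $\rb(G_\bK)=\rb(G_\Q)$. The module $W$ has no non-zero invariants over an abelian extension of $\Q$, or of one of the Heegner fields.
\end{lem}

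\begin{proof}
For every pair $(f,\lambda)$ above $\m$, the representation $\rb$ is unramified outside $pN_f$. So $\bK$ is unramified at all the primes where $\rb$ ramifies. Hence $\bK$ meets the field cut out by $\rb$ in $\Q$, which gives the first claim.

The invariants of $\rb$ over one of the given extensions form a subrepresentation. It cannot be the whole of $\rb$, whose image is not abelian. So it is zero, and the same follows for $W$.
\end{proof}

\begin{lem}\label{cheb}
Let $F$ be $\Q$ or one of the Heegner fields. Let $x_1,x_2,x_3\in H^1(F,W)$ be non-zero classes, which are eigenvectors for $\tau$ if $F\neq\Q$. Let $\Omega'\subset\Omega$ be a finite Galois extension of $\Q$. Then there are infinitely many primes $\ell$, with Frobenius conjugate to $\tau$ in $\Omega'$, such that $\loc_\ell x_i\neq0$ for all $i$.
\end{lem}

\begin{proof}
Choose $g\in G_\bK$ such that $\rb(g)$ is a scalar $z\neq1$. The powers $g^{(\#k)^j}$ converge in $\Gal(\Omega/\bK)$. Their limit acts on each $T_\lambda A_f$ as the Teichmüller lift $[z]$. So it is central in $\Gal(\Omega/\Q)$, and $[z]-1$ is invertible on $W$. By Sah's lemma, $H^1(\Gal(\Omega/F),W)=0$. Hence each $x_i$ restricts to a non-zero homomorphism $G_\Omega\to W$.

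Let $\epsilon_i$ be the sign of $x_i$, with $\epsilon_i=1$ if $F=\Q$. For $h\in G_\Omega$, we have $x_i(\tau h\tau)=\epsilon_i\tau x_i(h)$. So $x_i(G_\Omega)$ is stable under $G_\Q$, and contains a copy of $\rb$. Both eigenvalues of $\tau$ occur on $\rb$. Therefore the homomorphism
\[h\mapsto(1+\epsilon_i\tau)x_i(h)\]
is non-zero, and its kernel has index at least $3$. Three such subgroups cannot cover $G_\Omega$. Choose $h$ outside all of them.

Enlarge $\Omega'$ so that it contains $\bK$ and splits $W$. Take $\ell$ with Frobenius $\tau h$ in a finite Galois extension of $\Q$, containing $\Omega'$, through which the cocycles factor. Then $(\tau h)^2$ lies in the decomposition group of $F$ at $\ell$, and acts trivially on $W$. Moreover,
\[x_i((\tau h)^2)=(1+\epsilon_i\tau)x_i(h)\neq0.\qedhere\]
\end{proof}

Suppose that $W=V_M$, and apply the lemma to the classes $\varpi^{|x_i|-1}x_i$. For any $M'\geq M$, we obtain infinitely many $\ell\in\cP_{M'}$ such that
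\begin{equation}\label{full}
|\loc_\ell x_i|=|x_i|\qquad(i=1,2,3).
\end{equation}

\subsection{Gluing.}
The following construction is the usual source of visible classes; compare \cite{CM} and \cite{Ta}.

\begin{lem}\label{glue}
Let $B,B'\in\cA$.
\begin{enumerate}
\item $\Vis(B)$ is a subgroup of $H^1(\Q,B)$. Any finite subset of it is killed by a single embedding $B\hookrightarrow C\in\cA$.
\item Every homomorphism $u:B\to B'$ sends $\Vis(B)$ into $\Vis(B')$.
\item Let $\psi:T_pB\to U$ be a $G_\Q$-equivariant homomorphism to a finite subgroup $U\subset B'$, and let $P\in B(\Q)$. Then the image of $\psi_*\delta(P)$ in $H^1(\Q,B')$ lies in $\Vis(B')$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $u:B\to B'$ and an embedding $i:B\hookrightarrow C$, put
\[C'=(B'\times C)/\{(-u(b),i(b)):b\in B\}.\]
Then $B'$ embeds in $C'$, and the maps $B\to B'\to C'$ and $B\to C\to C'$ agree. This proves (2). Taking for $u$ a second embedding proves (1).

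For (3), factor $\psi$ through $B[p^a]$, and put
\[C=(B'\times B)/\{(-\psi(b),b):b\in B[p^a]\}.\]
Then $B'$ embeds in $C$. The maps from $B[p^a]$ to $C$ through $B'$ and through $B$ agree. The class $\delta(P)$ dies in $H^1(\Q,B)$, hence in $H^1(\Q,C)$.
\end{proof}

\subsection{Dividing a locally trivial class.}

\begin{prop}\label{divide}
Let $c\in\Sha(A)_\m$ be killed by $p^j$, with $j\geq1$. Let $a\geq0$, and put $M=j+a$. There are a finite set of primes $\Sigma$, and a class $c'\in H^1(\Q,A)_\m$, with the following properties.
\begin{enumerate}
\item $c=p^ac'$ and $p^Mc'=0$.
\item $c'$ is locally trivial outside $\Sigma$.
\item For every pair $(f,\lambda)$ above $\m$, we have $\Sigma\subset\cP_{eM}$, where $e=\ord_\lambda p$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $W_i=A[p^i]_\m$. Its Cartier dual is $W_i^*=\hat A[p^i]_\m$. Let $2s$ be the rank of $T_\m A$. The Selmer group of $W_1^*$ over $\Q$ is finite. By Lemma \ref{cheb}, there is a finite set $\Sigma$ of primes, not dividing $Np$, such that no non-zero element of this group vanishes at all primes of $\Sigma$. We may require that their Frobenius elements act as $\tau$ on $\bK$, on $\mu_{p^M}$, on $W_M$ and $W_M^*$, and on each $V_{eM}$. Then (3) holds.

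Let $\Sel^\Sigma(W_i)$ be the Selmer group with no condition at $\Sigma$. Let $\Sel_\Sigma(W_i^*)$ be the dual Selmer group, whose classes vanish at $\Sigma$. Let $1\leq i\leq M$. By Lemma \ref{inv},
\[H^1(\Q,W_i)=H^1(\Q,W_M)[p^i],\]
and likewise for the duals. Since the Kummer conditions are defined by vanishing in $H^1(\Q_v,A)$, we get $\Sel^\Sigma(W_i)=\Sel^\Sigma(W_M)[p^i]$.

For $\ell\in\Sigma$, the map $H^1(\Q_\ell,W_1^*)\to H^1(\Q_\ell,W_i^*)$ is injective, because multiplication by $p$ maps $(W_i^*)^+$ onto $(W_{i-1}^*)^+$. So an element of order $p$ in $\Sel_\Sigma(W_i^*)$ would come from $\Sel_\Sigma(W_1^*)=0$. Hence $\Sel_\Sigma(W_i^*)=0$.

The Greenberg--Wiles formula (\cite{DDT}, Theorem 2.19) now reads
\[\#\Sel^\Sigma(W_i)=\prod_v\frac{\#\mathcal L_v}{\#H^0(\Q_v,W_i)},\]
where $\mathcal L_v$ is the local condition at $v$. The factor at $p$ is $p^{is}$, since the $p$-adic completion of $A(\Q_p)$ has an $\m$-part of rank $s$. The factor at infinity is $p^{-is}$. At $\ell\in\Sigma$, the factor is $\#H^0(\Q_\ell,W_i^*)=p^{is}$. All other factors are $1$.

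Thus $\Sel^\Sigma(W_M)[p^i]$ has order $p^{is\#\Sigma}$ for all $i\leq M$. This means that $\Sel^\Sigma(W_M)$ is free over $\Z/p^M$. The class $c$ lifts to an element of this group killed by $p^j$, which is therefore of the form $p^ax$. Take for $c'$ the image of $x$.
\end{proof}

\subsection{The span of Kolyvagin's classes.}
Fix a pair $(f,\lambda)$ above $\m$, with its Heegner field $K$. We repeatedly use global reciprocity: the local pairings of two global classes add up to zero. A place at which both classes satisfy the same condition, Kummer or transverse, contributes nothing.

\begin{lem}\label{test}
Let $n\in\cN_M$ and $\ell\in\cP_M$; we allow $\ell\mid n$. For either sign $\epsilon$, there is a class $y\in H^1(K,V_M)^\epsilon$ with $|y|=M$, satisfying the conditions of $S(n)$ at every place other than $\ell$.
\end{lem}

\begin{proof}
Let $U$ be the finite group of classes of sign $\epsilon$ satisfying these conditions. Let $U_0\subset U$ be the kernel of $\loc_\ell$. By Poitou--Tate duality, $\loc_\ell U$ is its own annihilator in $H^1(K_\ell,V_M)^\epsilon$. Hence
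\[\len U-\len U_0=M.\]
The analogous groups for $V_{M-1}$ are $U[\varpi^{M-1}]$ and $U_0[\varpi^{M-1}]$. Indeed, $V_M$ has no invariants over $K$, and the local Galois groups at $\cP_M$ act trivially on it. So the lengths of these two groups differ by $M-1$. Subtracting, we find
\[\len(\varpi^{M-1}U)=\len(\varpi^{M-1}U_0)+1>0.\qedhere\]
\end{proof}

The next lemma is the prime replacement argument of \cite{Ko} and \cite{Mc}.

\begin{lem}\label{raise}
Assume that $c_b(n_0)\neq0$ for some $b$ and some $n_0\in\cN_b$. Then, for every $M>b$, there is $n\in\cN_M$ such that $c_M(n)$ has sign $-$ and $|c_M(n)|\geq M-b$.
\end{lem}

\begin{proof}
Suppose that a prime $\ell\mid n_0$ is not in $\cP_M$. Apply Lemma \ref{test} to $V_b$, $n_0$ and $\ell$, choosing for $y$ the sign opposite to that of $c_b(n_0)$. By \eqref{full}, there is $\ell'\in\cP_M$, prime to $n_0$, with $|\loc_{\ell'}y|=b$ and $\loc_{\ell'}c_b(n_0)\neq0$.

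By (K1)--(K3), the classes $y$ and $c_b(n_0\ell')$ pair non-trivially at $\ell'$. They pair trivially at every place other than $\ell$ and $\ell'$. So $\loc_\ell c_b(n_0\ell')\neq0$, and $c_b(n_0\ell'/\ell)\neq0$ by (K3). Repeating this, we find $n\in\cN_M$ with $c_b(n)\neq0$.

The injection $H^1(K,V_b)\to H^1(K,V_M)$ sends $c_b(n)$ to $\varpi^{M-b}c_M(n)$. Hence $|c_M(n)|\geq M-b$. If the sign is $+$, choose $\ell\nmid n$ as in \eqref{full} for $c_M(n)$, and replace $n$ by $n\ell$. By (K3), the bound still holds.
\end{proof}

\begin{prop}\label{span}
Keep the assumption of Lemma \ref{raise}. Let $Z\subset H^1(K,V_M)^+$ be the $R_M$-span of the classes $c_M(n)$ of sign $+$, for $n\in\cN_M$. If $x\in H^1(K,V_M)^+$ satisfies the Kummer condition at all places outside $\cP_M$, then $\varpi^{3b}x\in Z$.
\end{prop}

\begin{proof}
We may assume that $M>b$, and we write $c(\cdot)$ for $c_M(\cdot)$. Take $n$ as in Lemma \ref{raise}. Put
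\[\mathcal Q=\{\ell\in\cP_M:\ \ell\nmid n,\ |\loc_\ell c(n)|\geq M-b\}.\]
This set is infinite, by \eqref{full}. For $\ell\in\cP_M$, let $Q_\ell$ be the quotient of $H^1(K_\ell,V_M)^+$ by the local condition of $S(n)^+$. It is free of rank one over $R_M$.

\emph{Step 1: the primes of $\mathcal Q$.} Let $\ell\in\mathcal Q$. By (K1)--(K3), the class $c(n\ell)$ lies in $Z$, and satisfies the conditions of $S(n)$ away from $\ell$. The span of its image in $Q_\ell$ contains $\varpi^bQ_\ell$.

\emph{Step 2: the other primes.} Let $\ell\in\cP_M\setminus\mathcal Q$. We construct $z_\ell\in Z$, satisfying the conditions of $S(n)$ outside $\mathcal Q\cup\{\ell\}$, such that the span of its image in $Q_\ell$ contains $\varpi^bQ_\ell$.

Choose $\ell_1\in\mathcal Q$. Then $|c(n\ell_1)|\geq M-b$. Let $y$ be a class of sign $-$, given by Lemma \ref{test} for $n\ell_1$ and $\ell$. Choose $\ell_2\nmid n\ell_1\ell$ satisfying \eqref{full} for the three classes $y$, $c(n)$ and $c(n\ell_1)$. In particular, $\ell_2\in\mathcal Q$. Put $n_2=n\ell_1\ell_2$.

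The class $c(n_2)$ has sign $-$. By (K3), its pairing $t$ with $y$ at $\ell_2$ satisfies $|t|\geq M-b$. The only other place which can contribute to reciprocity is $\ell$. Hence
\[|\loc_\ell c(n_2)|\geq M-b.\]
Put $z_\ell=c(n_2/\ell)$ if $\ell\mid n$, and $z_\ell=c(n_2\ell)$ otherwise. This class has sign $+$, and $|\loc_\ell z_\ell|\geq M-b$ by (K3). By (K2), $\loc_\ell z_\ell$ lies in the summand complementary to the condition of $S(n)$. So $z_\ell$ has the required properties.

\emph{Step 3: $\varpi^b$ kills $S(n)^+$.} Let $x'\in S(n)^+$ be non-zero. By \eqref{full}, there is $\ell\in\mathcal Q$ with $|\loc_\ell x'|=|x'|$. By reciprocity, $x'$ and $c(n\ell)$ pair trivially at $\ell$. The pairing $H_{\mathrm f}^+\times H_{\mathrm{tr}}^+\to R_M$ is perfect, so $|x'|+(M-b)\leq M$.

Now $x$ violates the conditions of $S(n)$ at finitely many places, all in $\cP_M$. By Step 2, $\varpi^bx$ is congruent modulo $Z$ to a class which violates them only in $\mathcal Q$. By Step 1, $\varpi^{2b}x\in Z+S(n)^+$. Step 3 concludes the proof.
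\end{proof}

\subsection{Maps to $J_0(L)$.}
If $L'$ divides $L$, the natural pull-back $J_0(L')\to J_0(L)$ is injective. To see this, we may assume that $L=L'q$ with $q$ prime. It suffices to check that $X_0(L)\to X_0(L')$ has no non-trivial unramified intermediate cover. If $q\mid L'$, the cover is totally ramified at the cusp $0$. Otherwise it is ramified, and its monodromy is $2$-transitive, so it has no proper intermediate cover at all.

We also need two classical theorems.

\emph{Multiplicity one} (\cite{Wi}, Theorem 2.1 and its corollaries; \cite{DDT}, Theorem 4.26). Let $\n$ be a maximal ideal of the full Hecke algebra of $J_0(L)$, of odd residue characteristic $p$, with irreducible residual representation. Assume that $p\nmid L$, or that $p^2\nmid L$ and $U_p\notin\n$. Let $\bS$ be the completed Hecke algebra at $\n$. Then $T_\n J_0(L)$ is free of rank two over $\bS$, and $\bS\simeq\bS^\vee$ as $\bS$-modules. Here $(\cdot)^\vee=\Hom(\cdot,\Z_p)$.

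\emph{Ihara's lemma} (\cite{Ri}, Theorem 4.3). For a prime $q\nmid L$, the kernel of the degeneracy map $J_0(L)^2\to J_0(Lq)$ is isomorphic to the Shimura subgroup of $J_0(L)$. In particular it is finite, and $G_\Q$ acts on it through an abelian quotient.

\begin{prop}\label{embed}
Assume that $p^2\nmid N$, and let $C\in\cA$. There are a multiple $L$ of $N$, and a $G_\Q$-equivariant homomorphism $T_\m C\to T_\m J_0(L)$ which is injective modulo $p$.
\end{prop}

\begin{proof}
We may assume that $T_\m C\neq0$. Consider the pairs $(g,\mu)$, with $g$ occurring in $C$ and $T_\mu A_g\subset T_\m A_g$. Let $N_0$ be the least common multiple of their levels; then $p^2\nmid N_0$. Let
\[\bT\subset\prod_{(g,\mu)}\cO_{g,\mu}\]
be the $\Z_p$-algebra generated by the elements $(a_q(g))$, for $q\nmid pN_0$. It is local. By Chebotarev's theorem, it contains the traces of all elements of $G_\Q$. It acts on $T_\m C$.

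\emph{Step 1: $\bT$ is a quotient of a full Hecke algebra.} Put
\[L_1=N_0\prod_{q\mid N_0,\ q\neq p}q^2.\]
Suppose first that $p\mid N_0$. Then some $g$ has level divisible by $p$, so $\rb$ is reducible at $p$. By Fontaine's theorem (\cite{Ed}, Theorem 2.6), every $g$ is then ordinary at $\mu$. So $T_\mu A_g$ has an unramified quotient of rank one at $p$, on which Frobenius acts by a unit $\alpha_g$. This is the unit root if $p\nmid N_g$, and $a_p(g)=\pm1$ otherwise.

The mod $p$ cyclotomic character $\omega$ is ramified at $p$, so $\rb$ has a unique unramified constituent at $p$. Hence all the $\alpha_g$ reduce to the same $\alpha\in\{\pm1\}$. Choose a Frobenius lift $\sigma$ at $p$ with $\omega(\sigma)\neq1$. Its characteristic polynomial has coefficients in $\bT$, and distinct residual roots $\alpha$ and $\omega(\sigma)\alpha$. By Hensel's lemma, $(\alpha_g)\in\bT$.

In all cases, each $g$ gives an eigenform of level $L_1$ for the full Hecke algebra, with the following eigenvalues: $a_q(g)$ for $T_q$, if $q\nmid L_1$; zero for $U_q$, if $q\mid L_1$ and $q\neq p$; and $\alpha_g$ for $U_p$, if $p\mid L_1$. We get a homomorphism from the Hecke algebra over $\Z_p$ to $\prod\cO_{g,\mu}$. Its image is $\bT$. This has just been checked when $p\mid L_1$. When $p\nmid L_1$, it holds because $p$ is odd, so that $T_p$ lies in the algebra generated by the other Hecke operators (\cite{DDT}, Lemma 4.1).

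Thus $\bT=\bS/I$, where $\bS$ is the completion at a maximal ideal $\n$ to which multiplicity one applies.

\emph{Step 2: embedding in a power of $T_\n J_0(L_1)$.} The module $T_\n J_0(L_1)/I$ is free of rank two over $\bT$. After inverting $p$, it is the sum of the representations $V_\mu A_g$. Since $\rb$ is absolutely irreducible, Nakayama's lemma shows that the image of $\bT[G_\Q]$ acting on it is $M_2(\bT)$.

Put $Y=T_\n J_0(L_1)[I]$. This is a saturated submodule, isomorphic over $\bT$ to $(\bT^\vee)^2$. Both $Y$ and $T_\m C$ are lattices in sums of the $V_\mu A_g$. So they are modules over $M_2(\bT)$. By Morita equivalence,
\[Y\simeq\bT^2\otimes_\bT\bT^\vee,\qquad T_\m C\simeq\bT^2\otimes_\bT\Lambda,\]
for a $\bT$-module $\Lambda$ which is free of finite rank over $\Z_p$. Dualise a surjection $\bT^r\to\Lambda^\vee$. We get a map $\Lambda\to(\bT^\vee)^r$, injective modulo $p$. Hence we get an equivariant map
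\[T_\m C\lra Y^r\subset T_\m J_0(L_1)^r,\]
injective modulo $p$.

\emph{Step 3: raising the level.} Apply Ihara's lemma successively at $t$ new primes, with $2^t\geq r$. This gives a map $T_\m J_0(L_1)^r\to T_\m J_0(L_2)$. It is injective modulo $p$, because $\rb$ is not abelian. Finally, pull back to a level divisible by $L_2$ and by $N$.
\end{proof}

\section{Proof of the theorem.}

\subsection{Construction of a class on a Cartan curve.}
Let $(f,\lambda)$ be a pair above a good ideal, with Heegner field $K$.

\begin{prop}\label{cartan}
Let $n\in\cN_M$. There are an abelian variety $J\in\cA$, a $G_\Q$-equivariant homomorphism $\psi:T_pJ\to V_M$, a point $P\in J(\Q)$, and an integer $d$ prime to $p$, such that
\[3d\,\Cor_{K/\Q}c_M(n)=\psi_*\delta(P).\]
\end{prop}

\begin{proof}
Write $V=V_M$.

\emph{Step 1: the curves.} Let $\widetilde X$ be the smooth projective modular curve over $\Q$ classifying triples $(\cE,H,\alpha)$. Here $\cE$ is an elliptic curve, $H\subset\cE$ is a cyclic subgroup of order $N_f$, and
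\[\alpha:\cO_K/n\stackrel\sim\lra\cE[n]\]
is a group isomorphism, taken up to multiplication by $(\Z/n)^\times$. This curve is irreducible, and its field of constants lies in $\Q(\mu_n)$. The group
\[\Gamma=(\cO_K/n)^\times/(\Z/n)^\times=\prod_{\ell\mid n}\Gamma_\ell\]
acts faithfully on it, through $\alpha$. Put $X=\widetilde X/\Gamma$. This curve is geometrically irreducible, because the norm $(\cO_K/n)^\times\to(\Z/n)^\times$ is onto. Let $J$ be its Jacobian.

The level group of $X$ contains the centre of $\GL_2(\hat\Z)$. At $p$, it is the level group of $X_0(N_f)$. So every automorphic representation contributing to $H^1(X)$ has trivial central character, and conductor exponent at most $\ord_pN_f$ at $p$. By the Eichler--Shimura relation and Faltings' theorem \cite{Fa}, we get $J\in\cA$.

\emph{Step 2: the derivative of the generic point.} For $m\mid n$, let $Y_m:\widetilde X\to A_f$ be the morphism
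\[(\cE,H,\alpha)\mapsto\pi\bigl(\cE/\langle\alpha(n/m)\rangle,\ \overline H\bigr),\]
where $\overline H$ is the image of $H$. The group $\Gamma_\ell$ permutes the $\ell+1$ subgroups of order $\ell$ of $\cO_K/\ell$ simply transitively. Since $T_\ell(\infty)=(\ell+1)\infty$, we get
\begin{equation}\label{norm}
\sum_{\gamma\in\Gamma_\ell}Y_n\circ\gamma=a_\ell(f)\,Y_{n/\ell}.
\end{equation}
Consider the point
\[\tilde x=(\C/\cO_K,\ \mathfrak N^{-1}/\cO_K,\ u\mapsto u/n)\]
of $\widetilde X$. The lattice $\cO_K+n^{-1}\Z$ is homothetic to $\Z+n\cO_K$, so $Y_n(\tilde x)=y_n$. By the theory of complex multiplication, $\tilde x$ is defined over $K[n]$. The group $\Gal(K[n]/K[1])$ acts on it through an isomorphism with $\Gamma$, which sends $\langle\sigma_\ell\rangle$ to $\Gamma_\ell$. In particular, the image $x$ of $\tilde x$ in $X$ is defined over $K[1]$.

Use this isomorphism to view $D_n$ in $\Z[\Gamma]$. Then $D_nY_n$ is a morphism $\widetilde X\to A_f$, with value $D_ny_n$ at $\tilde x$. We have
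\[(\sigma_\ell-1)\sum_{i=1}^\ell i\sigma_\ell^i=\ell+1-\sum_{\gamma\in\Gamma_\ell}\gamma.\]
Together with \eqref{norm} and the definition of $\cP_M$, this shows that the Kummer class
\[\tilde\theta=\delta(D_nY_n)\in H^1_{\text{ét}}(\widetilde X,V)\]
is invariant under $\Gamma$.

\emph{Step 3: descent to $X$.} Let $X^\circ\subset X$ be the open set over which $\widetilde X\to X$ is étale, and let $\widetilde X^\circ$ be its preimage. By Lemma \ref{inv}, $H^0(\widetilde X^\circ,V)=0$. By the Hochschild--Serre spectral sequence, $\tilde\theta$ descends to a class $\theta^\circ\in H^1_{\text{ét}}(X^\circ,V)$.

Pull-back multiplies the residue of $\theta^\circ$ at a closed point by the ramification index, and $\tilde\theta$ has no residues. So each residue is killed by the corresponding index. These indices divide $6$ away from the cusps, and divide $n$ at the cusps. As $p\nmid2n$, the class $3\theta^\circ$ has no residues. It therefore extends to a class
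\[\theta\in H^1_{\text{ét}}(X,V),\]
whose pull-back to $\widetilde X$ is $3\tilde\theta$.

The restriction of $x^*\theta$ to $K[n]$ is $3\delta(D_ny_n)$. So the restriction of $\Cor_{K[1]/K}x^*\theta$ to $K[n]$ is $3\delta(P_n)$. We conclude that
\begin{equation}\label{value}
\Cor_{K[1]/K}x^*\theta=3c_M(n).
\end{equation}

\emph{Step 4: passage to the Jacobian.} The Tate curve provides a cusp $\tilde z$ of $\widetilde X$, with residue field contained in $\Q(\mu_n)$. Let $z$ be its image in $X$, a closed point of degree $d$. Then $d$ divides $\prod_{\ell\mid n}(\ell-1)$. Since $\ell\equiv-1$ modulo the odd prime $p$, this product is prime to $p$.

By the Manin--Drinfeld theorem, $D_nY_n(\tilde z)$ is a torsion point of $A_f(\Q(\mu_n))$. Its $\lambda$-part is zero, by Lemma \ref{inv}. So $\tilde z^*\tilde\theta=0$. The residue extension of $\tilde z$ over $z$ has degree prime to $p$, so $z^*\theta=0$.

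The geometric part of $\theta$ is an element
\[\psi\in H^1_{\text{ét}}(X_{\overline\Q},V)^{G_\Q}=\Hom_{G_\Q}(T_pJ,V).\]
Let $\phi:X\to J$ be the morphism $t\mapsto[d\cdot t-z]$. The class $\psi_*\delta(\phi)\in H^1_{\text{ét}}(X,V)$ has geometric part $d\psi$. Hence
\[d\theta-\psi_*\delta(\phi)=\theta_1\]
for some constant class $\theta_1\in H^1(\Q,V)$. Evaluate this identity at $z$, and corestrict to $\Q$. We have $z^*\theta=0$, and the trace of $\phi(z)$ is $[dz-dz]=0$. So $d\theta_1=0$, and $\theta_1=0$.

Now evaluate at $x$, and corestrict to $\Q$. By \eqref{value}, the proposition holds with $P=\Tr_{K[1]/\Q}\phi(x)$.
\end{proof}

\subsection{Proof that $\Delta$ is modular.}
Let $\m$ be an ideal with $\Delta_\m\neq0$. For each pair above $\m$, choose a Heegner field witnessing Kolyvagin's conjecture. We show that
\begin{equation}\label{vis}
\Sha(A)_\m\subset\Vis(A).
\end{equation}

Consider first one pair $(f,\lambda)$, and let $b$ be as in Lemma \ref{raise}. Let $M$ be arbitrary. Let $c_1\in H^1(\Q,A_f)$ be killed by $\lambda^M$, and locally trivial outside $\cP_M$. Since $V_M$ has no invariants, $c_1$ lifts to a class $x\in H^1(\Q,V_M)$. This class satisfies the Kummer condition outside $\cP_M$.

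Apply Proposition \ref{span} to the restriction of $x$ to $K$, and corestrict back to $\Q$. We find that $2\varpi^{3b}x$ is an $R_M$-linear combination of classes $\Cor_{K/\Q}c_M(n)$. By Lemma \ref{glue}(1) and (2), $\Vis(A_f)$ is an $\cO_f$-module. So Proposition \ref{cartan} and Lemma \ref{glue}(3) give
\[3\varpi^{3b}c_1\in\Vis(A_f).\]
There are finitely many pairs above $\m$. Hence there is an integer $a_0$, independent of the pair, of $M$ and of $c_1$, such that $p^{a_0}c_1\in\Vis(A_f)$.

Choose homomorphisms $u_i:A\to A_{f_i}$ and $v_i:A_{f_i}\to A$, with the $f_i$ occurring in $A$, such that
\[\sum_iv_iu_i=r\cdot\mathrm{Id}_A\]
for some integer $r\geq1$. Put $a=a_0+\ord_pr$.

Let $c\in\Sha(A)_\m$. Write $c=p^ac'$ as in Proposition \ref{divide}, and take $M$ and $\Sigma$ from that proposition. The class $u_{i*}c'$ is the sum of its $\lambda$-components, for the pairs $(f_i,\lambda)$ above $\m$. Each component is killed by $\lambda^{eM}$, and is locally trivial outside $\Sigma\subset\cP_{eM}$. By the above, $p^{a_0}u_{i*}c'\in\Vis(A_{f_i})$.

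Apply $v_i$ and sum over $i$. By Lemma \ref{glue}, we get $p^{a_0}rc'\in\Vis(A)$. As $c'$ has $p$-power order, it follows that $c\in\Vis(A)$. This proves \eqref{vis}.

By Lemma \ref{glue}(1), there is an embedding
\[i_\m:A\hookrightarrow C_\m\in\cA\]
which kills the finite group $\Delta_\m$. Glue the finitely many $C_\m$ along $A$, as in the proof of that lemma. The resulting variety contains $A$, and is isogenous to a product of $A_g$'s. So it is a quotient of some $J_0(L)$, and $\Delta$ is visible in it. This proves 1).

\subsection{Proof that $\Delta$ dies in $J_0(L)$.}
Assume now that $p^2\nmid N$ for all $p\mid\#\Delta$. For each $\m$ with $\Delta_\m\neq0$, Proposition \ref{embed} provides an equivariant map
\[\Phi_\m:T_\m C_\m\lra T_\m J_0(L),\]
injective modulo $p$. Since pull-backs are injective, we may use the same multiple $L$ of $N$ for all $\m$. By Faltings' theorem \cite{Fa}, $\Phi_\m e_\m$ belongs to $\Hom(C_\m,J_0(L))\otimes\Z_p$.

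Let $\iota_0$ be the composite of the inclusion $A\subset J_0(N)$ with the pull-back to $J_0(L)$. For each $p\mid\#\Delta$, put
\[\iota_p=\sum_\m\Phi_\m\,i_\m\,e_\m+\iota_0\Bigl(1-\sum_\m e_\m\Bigr)\in\Hom(A,J_0(L))\otimes\Z_p.\]
The sums run over the ideals of residue characteristic $p$ with $\Delta_\m\neq0$. Each term is injective on the corresponding summand of $A[p]$. Different terms take values in different summands of $J_0(L)[p]$. So $\iota_p$ is injective on $A[p]$. It kills the $p$-primary part of $\Delta$, because $i_\m$ kills $\Delta_\m$ and $1-\sum e_\m$ kills that $p$-primary part.

By the Chinese remainder theorem, there is $\iota\in\Hom(A,J_0(L))$ congruent to $\iota_p$ modulo $p^{\ord_p\#\Delta}$, for every $p\mid\#\Delta$. Then $\iota_*\Delta=0$. Moreover, $\iota$ is injective on $A[p]$ for these primes. If $\Delta\neq0$, its kernel is therefore finite, of order prime to $\#\Delta$. If $\Delta=0$, take $\iota=\iota_0$. This proves 2). \qed

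\end{document}
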